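\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}
\setlist[enumerate]{leftmargin=*,label=\rm(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[An exact formula for generalized $L$-functions]{An exact formula for generalized $L$-functions and the optimal range of their convergence at the cusp}
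\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann and Kane attached generalized $L$-functions $L_z(s)$ to points $z=x+iy$ of the upper half-plane and recovered $\zeta(s)\zeta(s-1)$, for fixed $s$ and $x$, as $y\to\infty$. We replace this limit by an identity valid for all $z$ and $s$. We then give a necessary and sufficient condition for the convergence to be uniform up to height $T$ in the $s$-plane; the threshold is $T\sim\frac{\pi}{2}y^2$. This criterion extends to other weights and to Fuchsian groups of arbitrary genus. We also represent $L_z$ by a summable Dirichlet series and show that no $L_z$ satisfies the Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The $L$-function of a holomorphic modular form can be described both as a Dirichlet series and as a Mellin transform. For instance, the Eisenstein series $E_2(\tau):=1-24\sum_{n\ge1}\sigma_1(n)e^{2\pi in\tau}$, where $\sigma_1(n):=\sum_{d\mid n}d$, has the completed $L$-function
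\[
L\left(\widehat E_2,s\right):=-\frac{24}{(2\pi)^s}\Gamma(s)\zeta(s)\zeta(s-1).
\]
If the modular form has poles in the upper half-plane $\H$, then the Dirichlet series diverges everywhere, but the Mellin transform can still be regularized. This was studied by McGady \cite{McGady} and by Wang and Zhang \cite{WZ}.

Bringmann and Kane \cite{BK} investigated what happens when the pole moves. Throughout we write $z=x+iy$, $\tau=u+iv$, and $s=\sigma+it$. Let $j$ be the modular invariant, let $\mathcal S$ be the union of the $\SL_2(\Z)$-translates of $i\R^+$, and set
\[
H_z(\tau):=-\frac1{2\pi i}\frac{j'(\tau)}{j(\tau)-j(z)}.
\]
For $z\in\H\setminus\mathcal S$, their \emph{generalized $L$-function} is the meromorphic continuation of
\begin{equation}\label{eqn:Ldef}
L_z(s)=2\pi i\int_0^\infty\left(E_2(iv)-H_z(iv)\right)v^{s-1}dv\qquad(\sigma>1)
\end{equation}
(see \cite[(3.1) and Lemma 4.2]{BK}). By \cite[Theorem 1.1]{BK}, it is $\SL_2(\Z)$-invariant and harmonic in $z$, and $L_z(2-s)=-L_z(s)$. Moreover, for fixed $s$ and fixed $x\notin\Z$, it tends to $2\pi iL(\widehat E_2,s)$ as $y\to\infty$ once finitely many powers of $y$ are subtracted \cite[Theorems 1.1 (4) and 4.3]{BK}. Bringmann, Kane, and Varadharajan \cite{BKV} later proved an analogue in weight $\frac12$, in which the limit is Riemann's function $\xi(2s)$. Both limit theorems are pointwise in $s$ and $x$, with error $o(1)$.

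In this paper, we determine the error exactly and find how far up the $s$-plane the limit persists. Every point of $\H\setminus\mathcal S$ is equivalent to a point of the triangle
\[
\mathcal T:=\left\{z\in\H:0<x<1,\ \left|z-\tfrac12\right|>\tfrac12\right\}.
\]
With $\zeta(s,a)$ the Hurwitz zeta function, we define for $z\in\mathcal T$
\begin{equation}\label{eqn:Zdef}
Z_z(s):=e^{\frac{\pi is}2}\left(\zeta(1-s,1-z)+\zeta(s-1,z)\right),\qquad
\mathcal L_z(s):=-\frac{(2\pi)^s}{24\Gamma(s)}\left(\frac{L_z(s)}{2\pi i}+Z_z(s)\right).
\end{equation}

\begin{theorem}\label{thm:main}
Let $z\in\mathcal T$.
\begin{enumerate}
\item There are entire functions $a_m$, given in \eqref{eqn:am}, such that, as meromorphic functions of $s\in\C$,
\[
\frac{L_z(s)}{2\pi i}=-\frac{24}{(2\pi)^s}\Gamma(s)\zeta(s)\zeta(s-1)-Z_z(s)+\sum_{m=1}^\infty a_m(s)e^{2\pi imz}.
\]
The series converges for all $(z,s)\in\H\times\C$, and $a_1$ does not vanish identically.

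\item Let $B_\ell$ be the Bernoulli polynomials and $C_{\ell,s}(x):=\frac{2\pi i}s\binom s\ell(-i)^\ell B_\ell(x)$. For $s\notin\{0,1,2\}$ and $M\in\N$ we have, uniformly in $x$ as $y\to\infty$,
\[
L_z(s)=2\pi iL\left(\widehat E_2,s\right)+\sum_{\ell=0}^{M-1}\left(C_{\ell,s}(x)y^{s-\ell}-C_{\ell,2-s}(x)y^{2-s-\ell}\right)+O\left(y^{\max\{\sigma,2-\sigma\}-M}\right).
\]

\item Let $\varepsilon>0$ and let $y$ be sufficiently large. Uniformly in $x$, in bounded $\sigma$, and in $1\le t\le(2\pi-\varepsilon)y^2$, we have
\[
\left|\mathcal L_z(s)-\zeta(s)\zeta(s-1)\right|=\frac1{24\sqrt2}\left(\frac t{2\pi}\right)^{\frac34-\sigma}e^{\sqrt{8\pi t}-2\pi y}\left(1+O\left(t^{-\frac14}\right)\right).
\]

\item Fix $\sigma\in\R$, and let $x\in(0,1)$ and $T\ge1$ depend arbitrarily on $y$. Then
\[
\lim_{y\to\infty}\ \sup_{1\le t\le T}\left|\mathcal L_z(s)-\zeta(s)\zeta(s-1)\right|=0
\]
if and only if
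\[
\lim_{y\to\infty}\frac1y\left(\frac\pi2y^2+\left(\sigma-\frac34\right)y\log(y)-T\right)=+\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
\ \begin{enumerate}
\item By part (1), the error for fixed $s$ has exact order $e^{-2\pi y}$, except for $s$ in a discrete set. Negative $t$ are covered by the functional equation, with $-Z_z(2-s)$ in place of $Z_z(s)$.
\item By the Fourier expansion of $B_\ell$, the coefficients $C_{\ell,s}$ agree with those of \cite[Theorem 4.3]{BK}, so part (2) contains that result. Since $C_{1,s}(x)=2\Arg(1-e^{2\pi ix})$, the corresponding term in \cite[Theorem 1.1 (4)]{BK} should carry a minus sign.
\item Parts (3) and (4) are special cases of Theorem \ref{thm:general}, which allows any positive weight and any cofinite Fuchsian group with cusps at $0$ and $i\infty$. It gives the threshold $\frac\pi2Ny^2$ for the analogue of $H_z$ on $\Gamma_0(N)$, and the threshold $\frac\pi2y^2$ for the functions of \cite{BKV}.
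\end{enumerate}
\end{remarks}

The first remark after \cite[Theorem 1.1]{BK} anticipates a series representation of $L_z$. We obtain one in the whole $s$-plane. Let $j_n(z)=e^{-2\pi inz}+O(e^{2\pi iz})$ be the unique such polynomial in $j(z)$, and set
\[
c_z(n):=j_n(z)+24\sigma_1(n),\qquad D_z(s):=\frac{i(2\pi)^{s-1}}{\Gamma(s)}L_z(s).
\]

\begin{theorem}\label{thm:series}
Let $z\in\H\setminus\mathcal S$. The function $D_z(s)+12\zeta(s)$ is entire, and for every $s\in\C$
\[
D_z(s)+12\zeta(s)=\lim_{\delta\to0^+}\sum_{n=1}^\infty\frac{c_z(n)+12}{\Gamma(1+\delta n)\,n^s}.
\]
In particular, for $\sigma>1$ the Dirichlet series $\sum_{n\ge1}c_z(n)n^{-s}$ is Mittag-Leffler summable to $D_z(s)$.
\end{theorem}

A summation method is unavoidable, since $D_z$ equals no convergent Dirichlet series (see the remark at the end of Section \ref{sec:series}). Our last result shows that, without the correction $Z_z$, the zeros behave very differently from those of a classical $L$-function.

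\begin{theorem}\label{thm:zeros}
Let $z\in\H\setminus\mathcal S$.
\begin{enumerate}
\item If $j(z)\notin(-\infty,0)$, then $L_z$ has finitely many zeros in each vertical strip of finite width.
\item If $j(z)\in(-\infty,0)$, then $L_z$ has infinitely many zeros on the line $\sigma=1$. In each vertical strip of finite width, all but finitely many zeros are simple and lie on this line.
\item The real parts of the zeros of $L_z$ are unbounded.
\end{enumerate}
\end{theorem}

Section \ref{sec:prelim} collects facts about Mellin transforms, the Hurwitz zeta function, and Fuchsian groups. The general uniform asymptotic formula is established in Section \ref{sec:general}. We deduce Theorem \ref{thm:main} in Section \ref{sec:main}, and Theorems \ref{thm:series} and \ref{thm:zeros} in Section \ref{sec:series}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regularized Mellin transforms}

All powers are taken with the principal branch. Set $\omega_s:=(\frac\tau i)^s\frac{d\tau}\tau$ and note that
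\begin{equation}\label{eqn:size}
\left|\left(\tfrac\tau i\right)^s\right|=|\tau|^\sigma e^{-t\Arg(\tau/i)}.
\end{equation}
Let $\tau_1\in\H$, and let $F$ tend exponentially to a constant $F(i\infty)$ along the ray $\tau_1[1,\infty)$. We define
\[
I(F,\tau_1,s):=\int_{\tau_1[1,\infty)}\left(F-F(i\infty)\right)\omega_s-\frac{F(i\infty)}s\left(\frac{\tau_1}i\right)^s.
\]
For $\sigma<0$ this is the integral of $F\omega_s$ along the ray. Cauchy's Theorem and analytic continuation give
\begin{equation}\label{eqn:move}
I(F,\tau_1,s)=\int_{\tau_1}^{\tau_2}F\omega_s+I(F,\tau_2,s),
\end{equation}
provided that $F$ is holomorphic and tends exponentially to $F(i\infty)$ in the region between the paths.

Given a weight $k$, we put
\[
F^*(\tau):=\left(\frac\tau i\right)^{-k}F\left(-\frac1\tau\right),\qquad\Lambda(F,s):=I(F,i,s)+I(F^*,i,k-s).
\]
This is the regularized Mellin transform of $F$, because
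\begin{equation}\label{eqn:flip}
\int_{\tau_1}^{\tau_2}F^*\omega_{k-s}=\int_{-1/\tau_2}^{-1/\tau_1}F\omega_s.
\end{equation}
For $k=2$ we have $H_z^*=-H_z$ in this notation, and \cite[Lemma 4.2]{BK} states that
\begin{equation}\label{eqn:BK}
L_z(s)=2\pi i\left(L\left(\widehat E_2,s\right)-\Lambda(H_z,s)\right)\qquad(z\in\H\setminus\mathcal S).
\end{equation}

\subsection{The Hurwitz zeta function}

The function $\zeta(s,a)-\frac1{s-1}$, where $\zeta(s,a):=\sum_{n\ge0}(n+a)^{-s}$, continues holomorphically to $s\in\C$ and $a\in\C\setminus(-\infty,0]$. For $s\neq0$, the Euler--Maclaurin formula gives
\begin{equation}\label{eqn:EM}
\zeta(1-s,a+x)=-\frac1s\sum_{\ell=0}^{M-1}\binom s\ell B_\ell(x)a^{s-\ell}+O\left(|a|^{\sigma-M}\right)
\end{equation}
as $|a|\to\infty$ with $\re(a)\ge0$, uniformly for $0\le x\le1$ (compare \cite[25.11.43]{NIST}).

For a period $\lambda>0$, we write
\[
q:=e^{\frac{2\pi iz}\lambda},\qquad Q:=e^{\frac{2\pi i\tau}\lambda},\qquad h_z(\tau):=\frac q{q-Q}.
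\]
Note that
\begin{equation}\label{eqn:hbound}
h_z(\tau)\ll|q|e^{\frac{2\pi v}\lambda}\qquad(-\infty<v\le y-1).
\end{equation}
The idea of removing the poles of a modular form by subtracting such functions is taken from \cite{McGady}; see also \cite{WZ}. The next lemma is a variant of Jonqui\`ere's classical relation between the polylogarithm and the Hurwitz zeta function.

\begin{lemma}\label{lem:Hurwitz}
Let $0<x<\lambda$, and let $\tau_1=u_1+iv_1$ with $u_1\ne0$ and $0<v_1<y$. Then, integrating along straight lines,
\[
I(h_z,iv_1,s)-\int_{iv_1}^{\tau_1}h_z\omega_s-\int_{\tau_1}^{\tau_1-i\infty}h_z\omega_s=
\begin{cases}
\lambda^se^{\frac{\pi is}2}\zeta\left(1-s,1-\frac z\lambda\right)&\text{if }u_1<0,\\
\lambda^se^{-\frac{\pi is}2}\zeta\left(1-s,\frac z\lambda\right)&\text{if }u_1>0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Both sides are meromorphic in $s$, so we may assume that $\sigma<0$. The left-hand side is then the integral of $h_z\omega_s$ from $\tau_1-i\infty$ through $\tau_1$ and $iv_1$ to $i\infty$. The poles of $h_z$ are the points of $z+\lambda\Z$, with residue $-\frac\lambda{2\pi i}$, and $h_z$ is bounded away from them. We may therefore close the path by large arcs. If $u_1<0$, we close it to the left and obtain $\lambda e^{\pi is/2}\sum_{n\ge1}(n\lambda-z)^{s-1}$. If $u_1>0$, we close it to the right and obtain $\lambda e^{-\pi is/2}\sum_{n\ge0}(n\lambda+z)^{s-1}$.
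\end{proof}

\subsection{Fuchsian groups}

Let $\Gamma\subset\SL_2(\R)$ be a cofinite Fuchsian group which contains $-1$ and has cusps at $0$ and $i\infty$, the latter of width $\lambda$. If these cusps are equivalent, then after a dilation of $\H$ we may assume that
\[
\gamma_0:=\left(\begin{smallmatrix}x_0&-1\\1&0\end{smallmatrix}\right)\in\Gamma\quad\text{for some }x_0\in\R.
\]
Otherwise we put $x_0:=0$. We write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $Y(\tau):=\max_{\gamma\in\Gamma}\im(\gamma\tau)$.

We use two standard facts (see \cite[Chapter 2]{Iwaniec}). First, a bounded set contains only finitely many bottom rows $(c,d)$ of elements of $\Gamma$. Second, if $M_1,M_2\in\SL_2(\R)$ map $i\infty$ to cusps, then the non-zero lower left entries in $M_1^{-1}\Gamma M_2$ are bounded away from zero. In particular
\begin{equation}\label{eqn:height}
\im\left(M_1^{-1}\gamma\tau\right)\ll v+\frac1v\qquad(\gamma\in\Gamma),
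\end{equation}
and the non-zero values of $c$ and of $d$ are bounded away from zero. Hence for each $K$ only finitely many bottom rows satisfy $0<|cd|\le K$, and we may define
\[
\kappa:=\min\{cd:\gamma\in\Gamma,\ c,d>0\},\qquad\mu:=\frac{2\pi}{\lambda\kappa}.
\]

\begin{lemma}\label{lem:height}
There is a constant $v_\Gamma$ such that the following holds for $\gamma\in\Gamma$ and $\tau=-re^{-i\delta}$ with $r>0$ and $0<\delta\le\frac\pi2$.
\begin{enumerate}
\item If $cd\le0$, then $\im(\gamma\tau)\le\max\{v,\im(-\frac1\tau),v_\Gamma\}$.
\item If $c,d>0$, write $r=\frac dce^\eta$ and $\varphi:=\delta+i\eta$. Then
\[
\gamma\tau=\frac12\left(\frac ac+\frac bd\right)+\frac i{2cd}\cot\left(\frac\varphi2\right),\qquad
\im(\gamma\tau)=\frac{\sin(\delta)}{2cd(\cosh(\eta)-\cos(\delta))}\le\frac1{cd\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $c=0$, then $\im(\gamma\tau)=v$. If $d=0$, then $\gamma\gamma_0^{-1}$ fixes $i\infty$, so $\im(\gamma\tau)=\im(-\frac1\tau)$. If $cd<0$, then $|c\tau+d|^2\ge c^2r^2+d^2\ge2|cd|r$, so $\im(\gamma\tau)\le\frac1{2|cd|}\ll1$.

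(2) We have $\tau=-\frac dce^{-i\varphi}$. Insert this into $\gamma\tau=\frac ac-\frac1{c(c\tau+d)}$ and use $(1-e^{-i\varphi})^{-1}=\frac12-\frac i2\cot(\frac\varphi2)$. The inequality follows from $\cot(\frac\delta2)\le\frac2\delta$.
\end{proof}

\section{Families of meromorphic modular forms and uniform asymptotics}\label{sec:general}

\subsection{Admissible families}

Let $k>0$. We consider $\lambda$-periodic meromorphic functions $F_z$ on $\H$, indexed by the points $z$ with $y$ large, which satisfy
\begin{equation}\label{eqn:modular}
F_z(\gamma\tau)=\nu(\gamma)\left(-i(c\tau+d)\right)^kF_z(\tau)\qquad(\gamma\in\Gamma,\ c>0).
\end{equation}
Here $\nu(\gamma)$ has absolute value one and does not depend on $z$. We call the family \emph{admissible} if, uniformly in $x$ as $y\to\infty$, the following hold.
\begin{enumerate}[label=\rm(A\arabic*)]
\item There are $v_0>0$ and $\rho(z)=1+O(|q|)$ such that $G_z:=F_z-\rho(z)h_z$ is holomorphic and $O(|q|)$ for $v\ge v_0$.
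\item We have $F_z\ll|q|$ on each compact subset of $\H$. If $M\in\SL_2(\R)$ maps $i\infty$ to a cusp which is not equivalent to $i\infty$, then $F_z|_kM\ll|q|$ for $v\ge1$, where $|_k$ is the usual slash operator.
\end{enumerate}

Put $\alpha:=\overline{\nu(\gamma_0)}$ if $0$ and $i\infty$ are equivalent, and $\alpha:=0$ otherwise. We assume that $0<x<\lambda$ and $x\not\equiv x_0\pmod\lambda$, and choose $z^*\equiv z-x_0\pmod\lambda$ with $0<\re(z^*)<\lambda$. Define
\begin{align*}
Z_z(s)&:=\lambda^se^{\frac{\pi is}2}\zeta\left(1-s,1-\frac z\lambda\right)+\alpha\lambda^{k-s}e^{\frac{\pi i(s-k)}2}\zeta\left(s+1-k,\frac{z^*}\lambda\right),\\
R_z(s)&:=\Lambda(F_z,s)-\rho(z)Z_z(s),\\
A(s)&:=\sum_{c,d>0,\ cd=\kappa}\overline{\nu(\gamma)}\,e^{-\frac{\pi i}\lambda\left(\frac ac+\frac bd\right)}c^{-s}d^{s-k}.
\end{align*}
The last sum is finite and contains one $\gamma\in\Gamma$ for each bottom row. Its terms do not depend on this choice.

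\begin{theorem}\label{thm:general}
For an admissible family, the following hold uniformly in $x$ as $y\to\infty$, where $T_y:=\frac{\pi\kappa}{2\lambda}y^2$.
\begin{enumerate}
\item We have $R_z(s)\ll|q|$ for $s$ in any compact subset of $\C\setminus\{0,k\}$.
\item Let $\varepsilon>0$. For bounded $\sigma$ and $1\le t\le(4-\varepsilon)T_y$, we have
\[
R_z(s)=-q\,e^{\frac{\pi is}2}\sqrt{\frac\pi\mu}\left(\frac t\mu\right)^{\frac k2-\frac34}e^{2\sqrt{\mu t}}\left(A(s)+O\left(t^{-\frac14}\right)\right).
\]
\item Fix $\sigma$ and let $T=T(y)\ge1$. Then $\sup_{1\le t\le T}\left|\frac{R_z(s)}{\Gamma(s)}\right|\to0$ if and only if $T^{\frac k2-\frac14-\sigma}e^{2\sqrt{\mu T}}|q|\to0$.
\end{enumerate}
\end{theorem}

Before giving the proof, we construct admissible families. Let $X$ be the compactification of $\Gamma\backslash\H$.

\begin{proposition}\label{prop:examples}
\ \begin{enumerate}
\item Suppose that $X$ has genus zero, with Hauptmodul $j_\Gamma=Q^{-1}+O(1)$. Let $f=Q^{-1}+O(1)$ be $\lambda$-periodic, satisfy \eqref{eqn:modular}, and be holomorphic on $\H$ and at the cusps not equivalent to $i\infty$. Then $F_z(\tau):=\frac{f(\tau)}{j_\Gamma(\tau)-j_\Gamma(z)}$ is admissible.
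\item For $X$ of any genus, let $\mathcal G_z$ be a real harmonic function on $X\setminus\{z,i\infty\}$ with singularities $\log|w|$ at $z$ and $-\log|w|$ at $i\infty$, where $w$ denotes a local coordinate. Then $H_{\Gamma,z}:=-\frac\lambda{\pi i}\frac{\partial\mathcal G_z}{\partial\tau}$ is admissible of weight two, with $\rho(z)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Condition (A2) holds because $j_\Gamma(z)\sim q^{-1}$. Writing $1/j_\Gamma=\psi(Q)=Q+O(Q^2)$, we have $F_z=g(q,Q)h_z$ with
\[
g(q,Q):=f\,\psi(Q)\,\frac{\psi(q)}q\,\frac{q-Q}{\psi(q)-\psi(Q)}.
\]
This function is holomorphic near $(0,0)$, and $g(0,0)=1$. Thus (A1) holds with
\begin{equation}\label{eqn:Gexplicit}
\rho(z)=g(q,q),\qquad G_z=q\,\frac{g(q,Q)-g(q,q)}{q-Q}.
\end{equation}

(2) It is classical that $\mathcal G_z$ exists and is unique up to a constant. Fix a smooth conformal metric on $X$ and a smooth cutoff $\chi$ which is supported in the coordinate disc at $i\infty$ and equals $1$ near $Q=0$. For small $q$, the function $U:=\mathcal G_z-\chi\log|1-\frac qQ|$ is smooth on $X$. Its Laplacian is supported in a fixed annulus and is $O(|q|)$. By the elliptic estimate $\|dU\|_\infty\ll\|\Delta U\|_\infty$ on the compact surface $X$, we get $dU\ll|q|$. Since $-\frac\lambda{\pi i}\frac\partial{\partial\tau}\log|1-\frac qQ|=h_z$, both conditions follow.
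\end{proof}

\begin{remark}
For $\Gamma=\SL_2(\Z)$ we have $H_{\Gamma,z}=H_z$. For $\Gamma_0(N)$ we have $\lambda=1$ and $\kappa=N$, so $T_y=\frac\pi2Ny^2$. For the theta group we have $\lambda=\kappa=2$, so $T_y=\frac\pi2y^2$. In the last case, take $f=\vartheta j_\Gamma$ in part (1), where $\vartheta(\tau):=\sum_{n\in\Z}e^{\pi in^2\tau}$. The generalized $L$-function of \cite{BKV} is then
\[
s\left(\tfrac12-s\right)\Lambda(F_z-\vartheta,s)=\xi(2s)+s\left(\tfrac12-s\right)\left(\rho(z)Z_z(s)+R_z(s)\right),
\]
so Theorem \ref{thm:general} also sharpens \cite[Theorem 1.1 (3)]{BKV}.
\end{remark}

\subsection{An integral representation of the remainder}

\begin{lemma}\label{lem:bounds}
For an admissible family, the following hold once $v_0>\max\{1,v_\Gamma\}$ is fixed sufficiently large and $y$ is large.
\begin{enumerate}
\item The functions $G_z$ and $\widetilde G_z:=F_z^*-\alpha\rho(z)h_{z^*}$ are holomorphic for $v\ge v_0$. Each is the sum of a constant of size $O(|q|)$ and a term $O(|q|e^{-\beta v})$, where $\beta>0$ is independent of $z$.
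\item If $Y(\tau)\le y-1$, then $F_z$ is holomorphic at $\tau$ and $F_z(\tau)\ll|q|(1+v^{-k})e^{2\pi Y(\tau)/\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\alpha\ne0$, then \eqref{eqn:modular} gives $\widetilde G_z(\tau)=\alpha G_z(\tau+x_0)$. If $\alpha=0$, then $\widetilde G_z=F_z^*$ is $O(|q|)$ by (A2), and it is periodic up to a fixed factor of absolute value one. In all cases the claim follows from the Fourier expansion.

(2) The function $v^{k/2}|F_z(\tau)|$ is $\Gamma$-invariant. Every $\tau$ is equivalent to a point with imaginary part $Y(\tau)\ge v_0$, to a point in a fixed compact set, or to a point in a neighborhood of one of finitely many other cusps. In the first case we apply (A1) and \eqref{eqn:hbound}, and in the others we apply (A2). Together with \eqref{eqn:height}, this gives $v^{k/2}|F_z(\tau)|\ll|q|(v+\frac1v)^{k/2}e^{2\pi Y(\tau)/\lambda}$.
\end{proof}

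We now rotate the path of integration towards the negative real axis.

\begin{proposition}\label{prop:contour}
Let $0<\delta\le\frac\pi4$ satisfy $\max\{v_0,\frac1{\kappa\delta}\}\le y-1$, and set $\tau_\pm:=v_0(\pm\cot(\delta)+i)$. Then
\begin{multline}\label{eqn:contour}
R_z(s)=\int_{-1/\tau_+}^{\tau_-}F_z\omega_s+I(G_z,\tau_-,s)+I\left(\widetilde G_z,\tau_+,k-s\right)\\
+\rho(z)\int_{\tau_-}^{\tau_--i\infty}h_z\omega_s+\alpha\rho(z)\int_{\tau_+}^{\tau_+-i\infty}h_{z^*}\omega_{k-s},
\end{multline}
where the first integral runs along the ray $\Arg(\tau)=\pi-\delta$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:height}, we have $Y(\tau)\le y-1$ on
\[
\Omega:=\left\{\tau\in\H:\tfrac\pi2\le\Arg(\tau)\le\pi-\delta,\ v\le v_0,\ \im\left(-\tfrac1\tau\right)\le v_0\right\},
\]
so $F_z$ has no poles there. By \eqref{eqn:move} and \eqref{eqn:flip},
\[
\Lambda(F_z,s)=\int_{i/v_0}^{iv_0}F_z\omega_s+I(F_z,iv_0,s)+I(F_z^*,iv_0,k-s).
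\]
In the second term we write $F_z=G_z+\rho(z)h_z$ and move the base point to $\tau_-$, using \eqref{eqn:move} for $G_z$ and Lemma \ref{lem:Hurwitz} for $h_z$. In the third term we move the base point to $\tau_+$ in the same way. This produces $\rho(z)Z_z(s)$, the last four terms of \eqref{eqn:contour}, and
\[
\int_{iv_0}^{\tau_+}F_z^*\omega_{k-s}+\int_{i/v_0}^{iv_0}F_z\omega_s+\int_{iv_0}^{\tau_-}F_z\omega_s.
\]
By \eqref{eqn:flip}, this is the integral of $F_z\omega_s$ from $-1/\tau_+$ to $\tau_-$ along three sides of $\Omega$. Cauchy's Theorem replaces it by the integral along the fourth side.
\end{proof}

\subsection{The saddle point and the proof of Theorem \ref{thm:general}}

As in the circle method of Hardy and Ramanujan, the main term comes from the cusps at which $F_z$ grows fastest. Here these are the points $-\frac dc$ with $cd=\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
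(1) Take $\delta=\frac\pi4$ in \eqref{eqn:contour} and apply Lemma \ref{lem:bounds} and \eqref{eqn:hbound}.

(2) By (1), we may assume that $t$ is large. We choose $\delta:=\sqrt{\mu/t}$, so that
\begin{equation}\label{eqn:delta}
\delta t=\frac\mu\delta,\qquad\frac1{\kappa\delta}\le y\sqrt{1-\frac\varepsilon4}.
\end{equation}
Thus Proposition \ref{prop:contour} applies. Below, $B,c_1,c_2$ are positive constants independent of $z$ and $t$.

On the paths starting at $\tau_-$ we have $\Arg(\frac\tau i)\ge\frac\pi2-\delta$, and on those starting at $\tau_+$ we have $\Arg(\frac\tau i)\le\delta-\frac\pi2$. Moreover, $|\tau_\pm|\asymp\delta^{-1}$. By \eqref{eqn:size}, \eqref{eqn:hbound}, and Lemma \ref{lem:bounds} (1), the last four terms of \eqref{eqn:contour} are therefore
\begin{equation}\label{eqn:tails}
\ll|q|\delta^{-B}e^{-\frac{\pi t}2+\frac\mu\delta}.
\end{equation}

We turn to the first integral, on whose path $v\gg\delta^2$ and $\delta\ll|\tau|\ll\delta^{-1}$. For each $\gamma$ occurring in $A(s)$, let
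\[
\mathcal J_\gamma:=\left\{-\tfrac dce^{-i\varphi}:\varphi=\delta+i\eta,\ |\eta|\le\tfrac\delta2\right\}.
\]
For small $\delta$ these are disjoint segments of the path. We claim that $Y(\tau)\le\frac{1-c_1}{\kappa\delta}$ on the rest of the path. Indeed, by Lemma \ref{lem:height}, rows with $cd\le0$ give $\im(\gamma\tau)\le v_0$. Rows with $cd>\kappa$ give at most $\frac1{\kappa'\delta}$, where $\kappa'>\kappa$ is the next value of $cd$. Rows with $cd=\kappa$ give at most $\frac{4/5+o(1)}{\kappa\delta}$, since $|\eta|\ge\frac\delta2$. By Lemma \ref{lem:bounds} (2), the rest of the path thus contributes
\begin{equation}\label{eqn:minor}
\ll|q|\delta^{-B}e^{-\frac{\pi t}2+(2-c_1)\frac\mu\delta}.
\end{equation}

On $\mathcal J_\gamma$ we have $\frac1{2\kappa\delta}\le\im(\gamma\tau)\le\frac1{\kappa\delta}$, and hence $y-\im(\gamma\tau)\gg\delta^{-1}$ by \eqref{eqn:delta}. Condition (A1) then gives
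\[
F_z(\gamma\tau)=-q\,e^{-\frac{2\pi i}\lambda\gamma\tau}\left(1+O\left(e^{-c_2/\delta}\right)\right).
\]
We insert the formula for $\gamma\tau$ from Lemma \ref{lem:height} (2) and use \eqref{eqn:modular}, together with
\[
\frac\mu2\cot\left(\frac\varphi2\right)=\frac\mu\varphi+O(\delta),\qquad-i(c\tau+d)=d\cdot\varphi\,(1+O(\delta)),\qquad\omega_s=e^{\frac{\pi is}2}\left(\frac dc\right)^se^{t\varphi-i\sigma\varphi}\,d\eta.
\]
This yields
\[
\int_{\mathcal J_\gamma}F_z\omega_s=-q\,e^{\frac{\pi is}2}\,\overline{\nu(\gamma)}e^{-\frac{\pi i}\lambda\left(\frac ac+\frac bd\right)}c^{-s}d^{s-k}\int_{-\delta/2}^{\delta/2}\varphi^{-k}e^{t\varphi+\frac\mu\varphi}(1+O(\delta))\,d\eta.
\]
With $\eta=\delta^{3/2}w$ we have
\[
\varphi=\delta\left(1+i\sqrt\delta w\right),\qquad t\varphi+\frac\mu\varphi=\frac{2\mu}\delta-\frac{\mu w^2}{1+i\sqrt\delta w}.
\]
Since $|\sqrt\delta w|\le\frac12$, the last fraction has real part at least $\frac45\mu w^2$, and it equals $\mu w^2+O(\sqrt\delta|w|^3)$. The integral over $\eta$ is therefore
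\[
\delta^{\frac32-k}e^{\frac{2\mu}\delta}\left(\sqrt{\frac\pi\mu}+O\left(\sqrt\delta\right)\right).
\]
Summing over $\gamma$ proves (2), as \eqref{eqn:tails} and \eqref{eqn:minor} are absorbed by the error term.

(3) Let $S(T)$ be the supremum and put $E(t):=t^{\frac k2-\frac14-\sigma}e^{2\sqrt{\mu t}}|q|$. By (2) and Stirling's formula,
\[
\left|\frac{R_z(s)}{\Gamma(s)}\right|\asymp E(t)\left|A(s)+O\left(t^{-\frac14}\right)\right|\qquad(1\le t\le2T_y).
\]
Since $E(t)\ll E(T)$ for $1\le t\le T$, we get $S(T)\ll E(T)$ for $T\le2T_y$.

The sum $A(\sigma+it)$ has non-zero coefficients and distinct frequencies $\log(\frac dc)$. Computing its mean square, we find a constant $\ell$ such that each interval of length $\ell$ contains a $t$ with $|A(\sigma+it)|\gg1$. As $E(t)\asymp E(T)$ for $T-\ell\le t\le T$, there is a constant $T_0$ such that $S(T)\asymp E(T)$ for $T_0\le T\le2T_y$. For $T\le T_0$, both $S(T)$ and $E(T)$ are $O(|q|)$. For $T\ge2T_y$, both are $\gg E(2T_y)$, which tends to infinity because $2\sqrt{\mu T_y}=\frac{2\pi y}\lambda$.
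\end{proof}

\section{The exact formula and the proof of Theorem \ref{thm:main}}\label{sec:main}

From now on $\Gamma=\SL_2(\Z)$ and $F_z=H_z$. This family arises from both parts of Proposition \ref{prop:examples}. We have
\[
k=2,\quad\lambda=\kappa=\rho(z)=1,\quad\nu=\alpha=-1,\quad z^*=z,\quad\mu=2\pi,\quad A(s)=1,\quad\widetilde G_z=-G_z,
\]
and $G_z(i\infty)=0$. The function $Z_z$ is the one in \eqref{eqn:Zdef}, and \eqref{eqn:BK} becomes
\begin{equation}\label{eqn:LR}
\frac{L_z(s)}{2\pi i}=L\left(\widehat E_2,s\right)-Z_z(s)-R_z(s),\qquad\mathcal L_z(s)-\zeta(s)\zeta(s-1)=\frac{(2\pi)^sR_z(s)}{24\Gamma(s)}.
\end{equation}
Here $R_z(s)=\Lambda(H_z,s)-Z_z(s)$ is defined for all $z\in\mathcal T$.

To pass from large $y$ to the whole of $\mathcal T$, we rotate the path by a fixed angle. For $\gamma\in\PSL_2(\Z)$, set $\theta_\gamma(z):=\Arg(\frac{\gamma z}i)$. Then
\begin{equation}\label{eqn:angle}
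\cos(\theta_\gamma(z))=\frac y{|az+b||cz+d|}.
\end{equation}
Hence, for $0<\theta<\frac\pi2$ and $z$ in a compact set, only finitely many $\gamma$ satisfy $|\theta_\gamma(z)|\le\theta$. Replacing $\gamma z$ by $-1/\gamma z$ changes the sign of the angle. If no $\theta_\gamma(z)$ equals $\theta$, we define
\[
\Lambda_\theta(z,s):=I\left(H_z,ie^{i\theta},s\right)-I\left(H_z,ie^{-i\theta},2-s\right).
\]
This is holomorphic in $z$ near any such point, and $\Lambda_\theta(z,s)+\frac1s+\frac1{s-2}$ is entire in $s$.

\begin{lemma}\label{lem:rotate}
If $z\in\H\setminus\mathcal S$ and no $\theta_\gamma(z)$ equals $\theta$, then
\[
\Lambda(H_z,s)=\Lambda_\theta(z,s)+e^{\frac{\pi is}2}\sum_{\substack{\gamma\in\PSL_2(\Z)\\0<\theta_\gamma(z)<\theta}}(-\gamma z)^{s-1}.
\]
\end{lemma}

\begin{proof}
Choose $r$ so large that all poles of $H_z$ in the sector $0\le\Arg(\frac\tau i)\le\theta$ satisfy $\frac1r<|\tau|<r$. By \eqref{eqn:move} and \eqref{eqn:flip}, $\Lambda(H_z,s)-\Lambda_\theta(z,s)$ is the integral of $H_z\omega_s$ over the positively oriented boundary of this truncated sector. The residue of $H_z$ at $\gamma z$ is $-\frac1{2\pi i}$ times the order of the stabilizer of $z$ in $\PSL_2(\Z)$. The claim follows since $-w^{-1}(\frac wi)^s=e^{\pi is/2}(-w)^{s-1}$ for $w\in\H$.
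\end{proof}

We next describe the coefficients $a_m$. Expanding in $q=e^{2\pi iz}$ gives $H_z(\tau)=-\sum_{m\ge1}f_m(\tau)q^m$ for large $y$. Here $f_m(\tau)=e^{-2\pi im\tau}+O(e^{2\pi i\tau})$ is a weakly holomorphic modular form of weight two. Let $\mathcal C_+$ and $\mathcal C_-$ be paths from $1$ to $-\infty$ in the upper and lower half-plane, respectively, and set
\begin{equation}\label{eqn:am}
a_m(s):=\int_1^\infty\left(f_m(iw)-e^{2\pi mw}\right)\left(w^{s-1}-w^{1-s}\right)dw+\int_{\mathcal C_+}e^{2\pi mw}w^{s-1}dw-\int_{\mathcal C_-}e^{2\pi mw}w^{1-s}dw.
\end{equation}
This function is entire. Up to the choice of branches, it is the completed $L$-function of $f_m$ in the sense of Bringmann, Fricke, and Kent \cite{BFK}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) First let $y$ be large and take $\delta=\frac\pi4$ in \eqref{eqn:contour}. All integrands are holomorphic in $q$ near $0$ and vanish at $q=0$ (for $G_z$, see \eqref{eqn:Gexplicit}), and the integrals converge uniformly. Hence $R_z(s)$ is a power series in $q$ without constant term. The coefficient of $q^m$ in $-R_z(s)$ is obtained by replacing $H_z$, $h_z$, and $G_z$ by $f_m$, $e^{-2\pi im\tau}$, and $f_m-e^{-2\pi im\tau}$. These functions have no poles, so we may move $\tau_\pm$ to $i$. Substituting $\tau=iw$, we obtain
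\begin{equation}\label{eqn:Rseries}
R_z(s)=-\sum_{m=1}^\infty a_m(s)q^m\qquad(z\in\mathcal T,\ y\text{ large}).
\end{equation}

We now continue in $z$ by letting poles cross the path, as is customary for modular integrals (see for example \cite{BRS}). Fix $s\in\C$ and put $P(z):=\Lambda(H_z,s)+\frac1s+\frac1{s-2}$, where the singularities at $s\in\{0,2\}$ are removable. This function is holomorphic on each component of $\H\setminus\mathcal S$, that is, on each triangle of the Farey tessellation. Given $z_0\in\mathcal S$, choose $\theta$ different from all $\theta_\gamma(z_0)$. By Lemma \ref{lem:rotate}, near $z_0$ and on either side of the edge through it, $P$ differs from $\Lambda_\theta(z,s)+\frac1s+\frac1{s-2}$ by a function which is holomorphic on all of $\H$. Thus $P$ continues across the edge, and its continuation to the adjacent triangle is $P$ plus a function holomorphic on $\H$. By induction and the Monodromy Theorem, $P|_{\mathcal T}$ extends holomorphically to $\H$.

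The function $Z_z(s)+\frac1s+\frac1{s-2}$ is also holomorphic for $z\in\H$, so $R_z(s)$ extends holomorphically to $\H$. By \eqref{eqn:Rseries} and the Identity Theorem, the extension has period one. Its Fourier series \eqref{eqn:Rseries} therefore converges on $\H$, and the formula in (1) follows from \eqref{eqn:LR}. Letting $y\to\infty$ in Theorem \ref{thm:general} (2) gives
\[
a_1(s)=\frac{e^{\frac{\pi is}2}}{\sqrt2}\left(\frac t{2\pi}\right)^{\frac14}e^{\sqrt{8\pi t}}\left(1+O\left(t^{-\frac14}\right)\right),
\]
so $a_1$ does not vanish identically.

(2) By (1), it remains to expand $Z_z(s)$. For the first Hurwitz zeta function we use \eqref{eqn:EM} with $a=-iy$ and $x\mapsto1-x$, noting that $B_\ell(1-x)=(-1)^\ell B_\ell(x)$. For the second we use it with $a=iy$ and $s\mapsto2-s$.

(3) This follows from \eqref{eqn:LR}, Theorem \ref{thm:general} (2), and
\[
\left|(2\pi)^{-s}\Gamma(s)\right|=\left(\frac t{2\pi}\right)^{\sigma-\frac12}e^{-\frac{\pi t}2}\left(1+O\left(t^{-1}\right)\right).
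\]

(4) By \eqref{eqn:LR} and Theorem \ref{thm:general} (3), the supremum tends to zero if and only if
\[
\phi(T):=\sqrt{8\pi T}+\left(\tfrac34-\sigma\right)\log(T)-2\pi y\to-\infty.
\]
At $T^*:=\frac\pi2y^2+(\sigma-\frac34)y\log(y)$ we have $\phi(T^*)=O(1)$, and $\phi'(T)\asymp\frac1y$ for $y^2\le T\le2y^2$. Moreover, $\phi(T)\to-\infty$ uniformly for $1\le T\le y^2$, and $\phi(T)\to+\infty$ uniformly for $T\ge2y^2$. The condition is thus equivalent to $(T^*-T)/y\to+\infty$.
\end{proof}

\section{Dirichlet series, zeros, and the proofs of Theorems \ref{thm:series} and \ref{thm:zeros}}\label{sec:series}

Fix $z\in\H\setminus\mathcal S$ and set $\Phi(w):=H_z(iw)-E_2(iw)$. Asai, Kaneko, and Ninomiya \cite[Theorem 3]{AKN} proved that $H_z(\tau)=1+\sum_{n\ge1}j_n(z)e^{2\pi in\tau}$ for large $v$. Combining this with the transformation laws of $H_z$ and $E_2$, we get
\begin{equation}\label{eqn:Phi}
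\Phi(w)=\sum_{n=1}^\infty c_z(n)e^{-2\pi nw}\quad(\re(w)\text{ large}),\qquad\Phi(w)=-\frac1{w^2}\Phi\left(\frac1w\right)-\frac6{\pi w}.
\end{equation}
Mittag-Leffler's method classically sums a power series inside its star of holomorphy (see \cite[Chapter VIII]{Hardy}). We adapt the argument to a boundary point of the star.

\begin{proof}[Proof of Theorem \ref{thm:series}]
Choose $0<\theta<\frac\pi4$ such that $\Phi$ has no poles with $|\Arg(w)|\le2\theta$. Let $\Sigma$ be the closed sector $|\Arg(w)|\le\theta$, including its vertex, and put $\Phi_0(w):=\Phi(w)+\frac{12}{e^{2\pi w}-1}$. The added term cancels the pole $-\frac6{\pi w}$ in \eqref{eqn:Phi}. Hence every derivative of $\Phi_0$ is continuous on $\Sigma$ and decays exponentially there.

For $M\in\N_0$ and $\sigma>-M$, define
\[
\Psi(w):=\frac{(-1)^M(2\pi)^s}{\Gamma(s+M)}\int_0^\infty\Phi_0^{(M)}(w+v)v^{s+M-1}dv.
\]
This function is bounded and continuous on $\Sigma$ and holomorphic in its interior. For large $\re(w)$, termwise integration gives
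\[
\Psi(w)=\sum_{n=1}^\infty\frac{c_z(n)+12}{n^s}e^{-2\pi nw}.
\]
The value $\Psi(0)$ is holomorphic in $s$ for $\sigma>-M$. For $\sigma>1$, integration by parts and \eqref{eqn:Ldef} show that it equals $D_z(s)+12\zeta(s)$. As $M$ is arbitrary, this function is entire and equals $\Psi(0)$ whenever $\sigma>-M$.

Let $\mathcal H_r$ be the Hankel contour which comes from $-\infty$, runs once around $|W|=r$ in the positive direction, and returns to $-\infty$. We have $\frac1{\Gamma(1+\delta n)}=\frac1{2\pi i}\int_{\mathcal H_r}e^WW^{-1-\delta n}dW$. For $r$ sufficiently large in terms of $\delta$, it follows that
\[
\sum_{n=1}^\infty\frac{c_z(n)+12}{\Gamma(1+\delta n)n^s}=\frac1{2\pi i}\int_{\mathcal H_r}\Psi\left(\frac{\delta\Log(W)}{2\pi}\right)e^W\frac{dW}W.
\]
If $|W|\ge r_0:=e^{2\pi\cot(\theta)}$, then $\delta\Log(W)$ lies in the interior of $\Sigma$ for every $\delta>0$. By Cauchy's Theorem we may therefore take $r=r_0$, independently of $\delta$. By dominated convergence, the right-hand side tends to $\Psi(0)$ as $\delta\to0^+$.
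\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
We may assume that $|z|\ge1$ and $-\frac12<x\le\frac12$. By the functional equation, it suffices in (1) and (2) to consider $t\to+\infty$. Let $\theta_0$ be the least positive value of $\theta_\gamma(z)$ and choose $\theta$ slightly larger. In a vertical strip, both $\Lambda_\theta(z,s)$ and $L(\widehat E_2,s)$ are $O(e^{-\theta t})$, by \eqref{eqn:size} and Stirling's formula. Hence \eqref{eqn:BK} and Lemma \ref{lem:rotate} give
\begin{equation}\label{eqn:leading}
L_z(s)=-2\pi ie^{\frac{\pi is}2}\sum_{\theta_\gamma(z)=\theta_0}(-\gamma z)^{s-1}+O\left(e^{-\theta t}\right),
\end{equation}
where each term $e^{\pi is/2}(-\gamma z)^{s-1}$ has absolute value $\asymp e^{-\theta_0t}$.

By \eqref{eqn:angle}, these $\gamma$ correspond to the bases $\{az+b,cz+d\}$ of $\Z z+\Z$ for which the product of the lengths is minimal. Non-zero lattice vectors have length at least $1$. Those outside $\Z$ have length at least $|z|$, with equality only for $\pm z$ and, if $x=\frac12$, for $\pm(z-1)$. If $z=e^{\pi i/3}$, all minimal bases give $|\gamma z|=1$, so only one point $\gamma z$ occurs in \eqref{eqn:leading}. Otherwise the minimal bases are, up to signs and order, $\{1,z\}$ and, if $x=\frac12$, also $\{1,z-1\}$. Each gives exactly one point with positive angle. So only one point occurs unless $x=\frac12$ and $|z|>1$, that is, unless $j(z)<0$. This proves (1).

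If $j(z)<0$, then the points are $-\frac1z$ and $-\overline z$, and the sum in \eqref{eqn:leading} equals
\[
z^{1-s}+\overline z^{\,s-1}=2e^{-i(s-1)\Arg(z)}\cosh\left((s-1)\log|z|\right).
\]
Thus $L_z(s)$ is a non-vanishing function times $\cosh((s-1)\log|z|)+o(1)$. By Rouch\'e's Theorem, for large $t$ there is exactly one zero, counted with multiplicity, in a small disc around each point $1+\frac{\pi i(n+1/2)}{\log|z|}$, and there are no others in the strip. Since $\Phi$ is real on $\R^+$, the zeros are symmetric under $s\mapsto2-\overline s$. These zeros therefore lie on $\sigma=1$, which proves (2).

For (3), note that \eqref{eqn:Ldef} and \eqref{eqn:Phi} give
\begin{equation}\label{eqn:entire}
L_z(s)=\frac{12i}{s-1}-2\pi i\int_1^\infty\Phi(v)\left(v^{s-1}-v^{1-s}\right)dv.
\end{equation}
Hence $wL_z(1+w)$ is an even entire function of order at most one, with value $12i$ at $w=0$. Suppose that its zeros $\pm w_n$ lie in a vertical strip. By the above, $|w_n|\gg n$ when they are ordered by size. Hadamard's Theorem then gives
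\[
wL_z(1+w)=12i\prod_n\left(1-\frac{w^2}{w_n^2}\right)\ll e^{C|w|}
\]
for some $C$. On the other hand, $\Phi\not\equiv0$ by \eqref{eqn:Phi}, so there is a least $n$ with $c_z(n)\ne0$. By \eqref{eqn:entire}, we have $L_z(s)\sim-2\pi ic_z(n)(2\pi n)^{-s}\Gamma(s)$ as $s\to+\infty$, a contradiction.
\end{proof}

\begin{remark}
The proof shows that $|L_z(s)|\asymp e^{-\theta_0t}$ as $t\to\infty$ for each fixed $\sigma\ne1$. Since $\theta_0<\frac\pi2$, the function $D_z$ grows exponentially on all of these lines. It therefore agrees with a convergent Dirichlet series in no half-plane.
\end{remark}

\end{document}
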